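\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\pru}[1]{\mathbf{Pr}_{\mathrm{unif}}\left[#1\right]}

\title{Short Proofs for Secretary Problems with Non-Uniform Arrival Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secretary problem needs far less randomness than a uniformly random arrival order supplies. A theorem of Kesselheim, Kleinberg and Niazadeh says that $\Theta(\log\log n)$ bits of entropy are necessary for constant success probability, and sufficient for success probability $1/\e-o(1)$. We give a short, self-contained proof. For the upper bound, we compare arrival times with a few random time slots. The same comparison proves the asymptotic equivalence of their uniform-induced-ordering and block-independence properties, without approximation theory. For the lower bound, we rank the leaves of a binary tree by fair coin tosses and apply the Cauchy--Schwarz inequality once. This replaces the original argument by semitone sequences, one lemma of which is false as stated.
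\end{abstract}

\section{Introduction}\label{sec:intro}

Random arrival order can turn a hopeless online problem into an easy one. In the secretary problem, $n$ items arrive one at a time and an algorithm must stop at the best. Against a worst-case order it can guarantee success probability only $1/n$. Under a uniformly random order it can guarantee $1/\e$.

Kesselheim, Kleinberg and Niazadeh~\cite{KKN} studied what happens between these extremes. They call a distribution over arrival orders \emph{s-admissible} if some algorithm succeeds with probability $\Omega(1)$ for every assignment of values, and \emph{s-optimal} if it can guarantee $1/\e-o(1)$. We revisit their first two questions.

\begin{quotation}
\noindent\textbf{Question 1:} \emph{Which features of the uniform order does the guarantee $1/\e$ depend on?}
\end{quotation}

They identify two sufficient conditions. The uniform-induced-ordering property (UIOP) concerns the relative order of a few items, and the block-independence property (BIP) concerns their approximate arrival times. They analyze the classical algorithm under the BIP, and derive the BIP from the UIOP by comparing moments and approximating indicator functions with Bernstein polynomials.

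In \S\ref{sec:properties} we use one observation instead: a random time slot is the arrival time of a random item. The UIOP therefore already controls comparisons with random time slots. This gives a direct analysis of the classical algorithm (Theorem~\ref{thm:secretary}) and, independently, the equivalence of the two properties (Theorem~\ref{thm:bip}). The parameter range stated for the equivalence in~\cite{KKN} needs a small correction, which Remark~\ref{rem:range} explains.

\begin{quotation}
\noindent\textbf{Question 2:} \emph{How many bits of entropy must the arrival order have?}
\end{quotation}

Their answer is the main theorem that we reprove.

\begin{theorem}[\cite{KKN}]\label{thm:main}
The minimum entropy of an s-admissible distribution is $\Theta(\log\log n)$. The same holds for s-optimal distributions, and for distributions with the $(k,\delta)$-UIOP, where $k\ge3$ and $0<\delta<1$ are fixed. One explicit distribution attains all these upper bounds.
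\end{theorem}

The explicit distribution comes from a modular hash function, in place of three composed Reed--Solomon codes. The lower bound, in \S\ref{sec:entropy}, uses a new adversary. It shows that a distribution on $K$ orders permits success probability at most $(3/4)^{\lfloor(\log n)/K\rfloor/2}$, which decays exponentially in $(\log n)/K$. The bound stated in~\cite{KKN} is $(K+1)/\log n$. Its proof rests on a lemma to which Appendix~\ref{app:semitone} gives a counterexample, so our argument also closes a gap.

\paragraph*{Related Work.}
The classical algorithm goes back to Lindley~\cite{Lindley} and Dynkin~\cite{Dynkin}; Gupta and Singla~\cite{GS} survey random-order models. The closest work after~\cite{KKN} is by Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO1,HKKO2}. Using a Reed--Solomon code and pessimistic estimators, they reach success probability $1/\e-O(\log\log n/\sqrt{\log n})$ with entropy $O(\log\log n)$, a better error term than ours. They also treat the multiple-choice problem, where their general lower bound builds on semitone sequences.

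Several of our ingredients are borrowed. From~\cite{KKN} we keep the plan of hashing items into buckets and shuffling the buckets. We also keep their plan for the lower bound: reduce from entropy to support size, then find a structure common to all the remaining orders. Their Appendix~A uses one random cutoff to handle $k=3$, and our Lemma~\ref{lem:probe} extends that idea. Estimating a position by sampling is the idea behind Bernstein polynomials themselves, and is standard for permutation limits~\cite{HKMRS}. The hash function is that of Fredman, Koml\'os and Szemer\'edi~\cite{FKS}. The halving step in Lemma~\ref{lem:tree} is the one-dimensional form of the proof of the same-type lemma~\cite{BV}. Rankings defined by signed binary trees are known as separable permutations~\cite{BBL}.

\paragraph*{Setting and Notations.}
Items and time slots are both indexed by $[n]=\{1,\dots,n\}$, and item $x$ arrives at time $\pi(x)$. An adversary ranks the items, knowing the algorithm and the distribution of $\pi$ but not their random outcomes. As in~\cite{KKN}, algorithms are comparison-based: they see only the relative ranking of the items that have arrived. An algorithm \emph{succeeds} if it selects the best item. The \emph{rule with cutoff $T$} rejects the first $T$ items and then takes the first item that beats all earlier ones. The \emph{classical algorithm} has $T=\lfloor n/\e\rfloor$. We write $\log$ for $\log_2$, and $\mathbf{Pr}_{\mathrm{unif}}$ for probabilities when $\pi$ is uniform. All numbered references to~\cite{KKN} are to the arXiv version of February 2015.

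\section{Sufficient Properties of the Arrival Order}\label{sec:properties}

We recall the two properties from~\cite{KKN}. Throughout, $k,p,q\le n$.

\begin{definition}
A distribution has the \emph{$(k,\delta)$-UIOP} if $\pr{\pi(x_1)<\dots<\pi(x_k)}\ge(1-\delta)/k!$ for all distinct items $x_1,\dots,x_k$.
\end{definition}

\begin{definition}
Cut the time slots into consecutive blocks $B_1,\dots,B_q$, each of size $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$. A \emph{$(p,q)$-block event} has the form $\{\pi(x_i)\in B_{b_i}\text{ for all }i\in[p]\}$, where the items $x_i$ are distinct and the indices $b_i$ may repeat. A distribution has the \emph{$(p,q,\delta)$-BIP} if every such event has probability at least $(1-\delta)q^{-p}$.
\end{definition}

By \emph{probes} we mean uniformly random time slots $t_1,\dots,t_m\in[n]$, independent of each other and of $\pi$.

\begin{lemma}\label{lem:probe}
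Assume the $(k,\delta)$-UIOP, fix items $x_1,\dots,x_p$, and take $m\le k-p$ probes. If an event $E$ is determined by the comparisons among $\pi(x_1),\dots,\pi(x_p),t_1,\dots,t_m$, then
\[
\pr{E}\ge(1-\delta)\,\pru{E}.
\]
\end{lemma}

\begin{proof}
Whatever the distribution of $\pi$, the items $y_j=\pi^{-1}(t_j)$ are uniform and independent, both of each other and of $\pi$. Condition on them. Then $E$ depends only on the relative order of at most $k$ fixed items, which we pad to exactly $k$. Each order of these items has at least $1-\delta$ times its uniform probability.
\end{proof}

\subsection{Secretary Algorithms and the Uniform-Induced-Ordering Property}

To analyze the classical algorithm, we trap its cutoff between two probes.

\begin{theorem}\label{thm:secretary}
Assume the $(k,\delta)$-UIOP with $k\ge3$.
\begin{enumerate}
\item[(a)] The rule with a uniformly random cutoff succeeds with probability at least $(1-\delta)/6$.
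\item[(b)] The classical algorithm succeeds with probability at least $(1-\delta)/\e-o(1)$ as $k\to\infty$, uniformly in $n\ge k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_i$ be the $i$th best item. The rule with cutoff $t_1$ succeeds if $\pi(x_2)\le t_1<\pi(x_1)$. Under the uniform order this has probability $(n+1)/(6n)$, so Lemma~\ref{lem:probe} gives (a).

For (b), take $p=m=\lfloor k/2\rfloor$. Let $\tau_\pm$ be the $\lceil(1/\e\pm k^{-1/3})m\rceil$th smallest probe, and put $\theta_\pm=\tau_\pm/n$. For $z\in[0,1]$, the fraction of probes that are at most $zn$ has mean within $1/k$ of $z$ and variance $O(1/k)$. By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:trap}
\tau_-\le\lfloor n/\e\rfloor\le\tau_+
\qquad\text{and}\qquad
|\theta_\pm-1/\e|\le2k^{-1/3}.
\end{equation}

Let $y$ be the best item that arrives before $x_1$, if there is one, and let
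\[
E=\bigl\{\pi(x_1)>\tau_+,\ \ \pi(y)\le\tau_-,\ \ y\in\{x_2,\dots,x_p\}\bigr\}.
\]
Lemma~\ref{lem:probe} applies to $E$, and $E$ together with \eqref{eq:trap} implies success.

Now let $\pi$ be uniform and fix the probes. Given $\pi(x_1)=i>\tau_+$, the time $\pi(y)$ is uniform on $[i-1]$. If only the third condition in $E$ fails, then all of $x_1,\dots,x_p$ arrive after $\tau_-$. Thus $E$ has conditional probability at least
\[
\sum_{i=\tau_++1}^n\frac1n\cdot\frac{\tau_-}{i-1}-(1-\theta_-)^p
\ \ge\ \theta_-\ln\frac1{\theta_+}-(1-\theta_-)^p,
\]
which is $1/\e-o(1)$ when \eqref{eq:trap} holds. Hence $\pru{E}\ge1/\e-o(1)$, and (b) follows.
\end{proof}

\subsection{Equivalence of the Two Properties}

This subsection is not needed for Theorem~\ref{thm:main}. One direction of the equivalence is the counting argument of~\cite{KKN}. Under the $(p,q,\delta)$-BIP, summing over $b_1<\dots<b_p$ shows that each order of $p$ items has probability at least
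\[
(1-\delta)\binom qp q^{-p}\ge\frac{1-\delta-p^2/q}{p!}.
\]
This is the $(p,\delta+p^2/q)$-UIOP. For the other direction, we estimate arrival times by counting probes.

\begin{theorem}\label{thm:bip}
Assume the $(k,\delta)$-UIOP with $k\ge4$.
\begin{enumerate}
\item[(a)] For all $p\le\sqrt k$ and all $q$, every $(p,q)$-block event has probability at least
\[
(1-\delta)q^{-p}-O\bigl(p\sqrt{(\ln k)/k}\bigr).
\]
\item[(b)] If $0<\eps<1$ and $k\ge25\,\eps^{-2}p^3q^2\ln(40q/\eps)$, then the $(p,q,\delta+\eps)$-BIP holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the block event as $A=\{\pi(x_i)/n\in(u_i,v_i]\text{ for all }i\}$, where $v_i-u_i\ge1/q-1/n$. Take $m=k-p\ge k/2$ probes, and let $Z_i$ be the fraction of them that are at most $\pi(x_i)$. Fix $\gamma>0$. By Hoeffding's inequality, conditionally on any $\pi$, we have $|Z_i-\pi(x_i)/n|\le\gamma$ for all $i$, except with probability at most $\eta=2p\,\e^{-k\gamma^2}$. Define
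\[
E=\{Z_i\in(u_i+\gamma,v_i-\gamma]\text{ for all }i\},\qquad
A'=\{\pi(x_i)/n\in(u_i+2\gamma,v_i-2\gamma]\text{ for all }i\}.
\]
Outside the exceptional event, $A'$ implies $E$ and $E$ implies $A$. Lemma~\ref{lem:probe} therefore gives
\[
\pr{A}\ \ge\ \pr{E}-\eta\ \ge\ (1-\delta)\pru{E}-\eta\ \ge\ (1-\delta)\pru{A'}-2\eta.
\]
Under the uniform order, place $x_1,\dots,x_p$ one at a time. Each has at least $n/q-4\gamma n-(p+1)$ free slots allowed by $A'$. By Bernoulli's inequality and $n\ge k$,
\begin{equation}\label{eq:bip}
\pr{A}\ \ge\ \Bigl(1-\delta-4pq\gamma-\frac{p(p+1)q}{k}\Bigr)q^{-p}-4p\,\e^{-k\gamma^2}.
\end{equation}
(If the count of free slots is negative, so is the right side.)

For (a), take $\gamma=\sqrt{(\ln k)/k}$. For (b), take $\gamma=\eps/(5pq)$. Then $4pq\gamma=4\eps/5$ and $p(p+1)q/k\le\eps/10$, while $4p\,\e^{-k\gamma^2}\le4p(\eps/40)^pq^{-p}\le(\eps/10)q^{-p}$.
\end{proof}

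\begin{remark}\label{rem:range}
Theorem~3 of~\cite{KKN} asserts the BIP for $p=o(k^{1/5})$ and $q=O(k^{1/5})$. The estimate at which its proof arrives is additive, namely $(1-\delta)q^{-p}-O(p^{5/4}k^{-1/4})$. Part (a) improves this estimate throughout that range. The BIP itself requires an error that is small relative to $q^{-p}$. Part (b) supplies one: it gives the $(p,q,\delta+o(1))$-BIP for $q=O(k^{1/5})$ and $p=o(k^{1/5}/(\ln k)^{1/3})$.

Neither adjustment can be dropped. The uniform distribution has the $(k,0)$-UIOP but not the $(2,2,0)$-BIP, so some loss in $\delta$ is needed. Appendix~\ref{app:range} shows that the statement without a logarithmic factor fails for every fixed $0<\delta<1$.
\end{remark}

\subsection{An Explicit Construction with Low Entropy}

Let $n$ be large, $\ell=\lceil\sqrt{\log\log n}\,\rceil$ and $M=\lceil\ell\log n\rceil$. Choose $P$ uniformly among the first $M$ primes, and then $a$ uniformly in $[P-1]$. Put item $x$ in bucket
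\[
h(x)=(ax\bmod P)\bmod\ell.
\]
The $\ell$ buckets arrive in uniformly random order, and the items within a bucket arrive by increasing index.

\begin{theorem}\label{thm:construction}
This distribution has entropy $O(\log\log n)$ and has the $(k,2k^2/\ell)$-UIOP for every $k$.
\end{theorem}

\begin{proof}
The $M$th prime is $O(M^2)$, so the support has size $O(M^3\ell!)=(\log n)^{O(1)}$.

Fix $x\ne y$. Since $|x-y|$ has at most $\log n$ prime factors, $P$ divides it with probability at most $1/\ell$. For any other $P$, a collision $h(x)=h(y)$ requires $(ax\bmod P)-(ay\bmod P)$ to be a nonzero multiple of $\ell$ in $(-P,P)$. There are at most $2(P-1)/\ell$ such multiples, and each determines $a$. Hence $\pr{h(x)=h(y)}\le3/\ell$. Any $k$ items thus lie in distinct buckets with probability at least $1-2k^2/\ell$, and in that case their order is uniform.
\end{proof}

\section{Matching Lower Bound on Entropy}\label{sec:entropy}

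\begin{theorem}\label{thm:lower}
Suppose the arrival order has entropy $H$. For every algorithm, some ranking makes its success probability at most $2H/\log\log n+o(1)$.
\end{theorem}

Consider a complete binary tree whose leaves are distinct items. An order \emph{respects} the tree if, at every internal node, all leaves under one child arrive before all leaves under the other. We first find a deep tree respected by any few given orders. We then give one random ranking that is hard for every order respecting that tree.

\begin{lemma}\label{lem:tree}
Any $K$ orders of $[n]$ respect a common complete binary tree of depth $D=\lfloor(\log n)/K\rfloor$.
\end{lemma}

\begin{proof}
Given an order and two disjoint sets $A,B$ of the same even size, wait until half of one set, say $A$, has arrived. The earlier half of $A$ then precedes the later half of $B$. So we can separate two sets in a given order by discarding half of each.

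Start with any $2^{KD}$ items. If $D\ge1$, split them into their earlier and later halves under the first order, and apply the step above for each of the other $K-1$ orders. This leaves two sets of size $2^{K(D-1)}$ that are separated in all $K$ orders. Recursing in these sets gives the two subtrees of the root.
\end{proof}

Rank the items as follows. Each internal node tosses an independent fair coin to \emph{favor} one of its children. Of two leaves, the better is the one under the favored child of their lowest common ancestor. This is a lexicographic order on the leaves. All other items rank below the leaves, in a fixed order.

\begin{lemma}\label{lem:coins}
Let $\pi$ be a fixed order that respects a complete binary tree of depth $D$. Against this random ranking, every algorithm succeeds with probability at most $(3/4)^{D/2}$, even if it knows $\pi$.
\end{lemma}

\begin{proof}
For a leaf $v$, let $s_v$ be the probability that $v$ is selected, and $w_v$ the probability that $v$ is selected and is the best item. The leaf $v$ is best exactly when the coins at all $D$ of its ancestors point toward it. Hence $w_v\le2^{-D}$.

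Let $r(v)$ count the ancestors at which $v$ lies under the child that arrives first. When $v$ arrives, no leaf under the other child of such an ancestor has appeared, so no comparison seen so far involves that ancestor's coin. The event that $v$ is selected is therefore independent of these $r(v)$ coins. Hence $w_v\le2^{-r(v)}s_v$.

Exactly $\binom Dj$ leaves have $r(v)=j$, so $\sum_v2^{-r(v)}=(3/2)^D$. Also $\sum_vs_v\le1$. Taking the geometric mean of the two bounds and applying Cauchy--Schwarz,
\[
\sum_vw_v\ \le\ \sum_v\sqrt{2^{-D-r(v)}\,s_v}\ \le\ \Bigl(\sum_v2^{-D-r(v)}\Bigr)^{1/2}=\Bigl(\frac34\Bigr)^{D/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu(\pi)$ be the probability of the order $\pi$, and let $K=\lceil\sqrt{\log n}\,\rceil$. At most $K$ orders have $\mu(\pi)\ge1/K$. The others have total probability at most $H/\log K$, by Markov's inequality applied to $\log(1/\mu(\pi))$, whose mean is $H$. Apply Lemma~\ref{lem:tree} to the former orders, padded to $K$ if necessary. By Lemma~\ref{lem:coins}, the success probability against the random ranking is at most
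\[
\frac H{\log K}+\Bigl(\frac34\Bigr)^{\lfloor(\log n)/K\rfloor/2}\ \le\ \frac{2H}{\log\log n}+o(1).
\]
By averaging, the same bound holds for some fixed ranking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lower}, an s-admissible distribution has entropy $\Omega(\log\log n)$. This covers s-optimal distributions and, by Theorem~\ref{thm:secretary}(a), those with the $(k,\delta)$-UIOP.

The distribution of Theorem~\ref{thm:construction} has entropy $O(\log\log n)$. For fixed $k$ and $\delta>0$, it has the $(k,\delta)$-UIOP once $n$ is large. Taking instead $k=\lfloor\ell^{1/3}\rfloor$, we have $k\to\infty$ and $2k^2/\ell\to0$. By Theorem~\ref{thm:secretary}(b), the classical algorithm then succeeds with probability at least $1/\e-o(1)$.
\end{proof}

\section{Conclusion}

Two elementary facts account for the entropy theorem. Random time slots behave like additional items, so local uniformity of the order suffices for the classical algorithm. A small family of orders respects a deep binary tree, so an algorithm must usually commit before it has seen many of the coins that determine the best item. The first fact also gives the equivalence of the UIOP and the BIP. We have not revisited the results of~\cite{KKN} on random projections, circuit complexity, multiple choices or matchings.

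\appendix

\section{Two Counterexamples}

These examples justify our departures from~\cite{KKN}. No proof above depends on them.

\subsection{The adversary for semitone sequences}\label{app:semitone}

A sequence $x_1,\dots,x_s$ is \emph{semitone} for an order if each $x_t$ arrives either before or after all of $x_1,\dots,x_{t-1}$. The adversary in Lemma~5 of~\cite{KKN} makes $x_t$ the best of $x_1,\dots,x_t$ with probability $1/t$ and the worst otherwise, independently for each $t$. The lemma claims that no algorithm then succeeds with probability above $1/s$.

Take $n=s$ and the arrival order $x_1,\dots,x_s$, for which the sequence is semitone. The $t$th arrival beats all earlier ones with probability $1/t$, independently for each $t$, exactly as under a uniformly random order. So the classical algorithm succeeds with probability tending to $1/\e$. Already for $s=3$, cutoff $1$ succeeds with probability $\frac12\cdot\frac23+\frac12\cdot\frac13=\frac12>\frac13$. The gap is in Case~2 of the induction, where the algorithm sees whether $x_t$ beats its predecessors before deciding whether to select it.

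\subsection{The parameter range for block independence}\label{app:range}

\begin{proposition}
Fix $0<\delta<1$ and let $k\to\infty$. Let $q\sim k^{1/5}$ be odd and $p=\lfloor k^{1/5}/(\ln k)^{1/4}\rfloor$. For $n$ large enough in terms of $k$, there is a distribution with the $(k,\delta)$-UIOP under which some $(p,q)$-block event has probability $o(q^{-p})$.
\end{proposition}

\begin{proof}
Put $\gamma=\sqrt{p\ln q/(18k)}$, so that $q\gamma\to0$ and $pq\gamma\to\infty$. Let $I$ be the interval of length $1/q$ centered at $1/2$. Let $A\subseteq I^p$ consist of the vectors that have, for each end of $I$, a coordinate at distance less than $\gamma$ from it.

Give items $1,\dots,p$ real arrival times $X\in[0,1]^p$ as follows. With probability $1-\delta$, draw $X$ uniformly from the complement of $A$. Otherwise draw a uniform point of $A$ and shift all its coordinates by $+\gamma$ or all by $-\gamma$, with equal probability. Give the other items independent uniform times in $[0,1]$, and sort the items by time.

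Either shift moves a point of $A$ out of $I^p$. Hence
\[
\pr{X\in I^p}\le\frac{2(1-q\gamma)^pq^{-p}}{1-q^{-p}}=o(q^{-p}).
\]
For fixed $k$ and $n\to\infty$, the law of large numbers gives $\pi(i)/n\to X_i$. So the probability that items $1,\dots,p$ all arrive in the middle block tends to $\pr{X\in I^p}$.

To verify the UIOP, fix an order of $k$ items and let $f(X)$ be its probability given $X$. Then $\int_{[0,1]^p}f=1/k!$. Those of the $k$ items that belong to $[p]$ cut $[0,1]$ into gaps of lengths $g_j$. If their own order is wrong, then $f(X)=0$. Otherwise $f(X)=\prod_jg_j^{r_j}/r_j!$, where $r_j$ of the remaining items must fall in gap $j$. For $X\in A$, a shift can change only the two outer gaps, each of length at least $1/3$. Thus, for large $k$,
\[
\frac{f(X+\gamma\mathbf 1)+f(X-\gamma\mathbf 1)}2
\ge\sqrt{f(X+\gamma\mathbf 1)f(X-\gamma\mathbf 1)}
\ge(1-9\gamma^2)^{k/2}f(X)\ge q^{-p/2}f(X).
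\]
Since $A$ has volume at most $q^{-p}$, the order has probability at least
\[
(1-\delta)\int_{[0,1]^p\setminus A}f+\delta q^{p/2}\int_Af\ \ge\ \frac{1-\delta}{k!}
\]
as soon as $\delta q^{p/2}\ge1$.
\end{proof}

\end{document}
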